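\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On Scalene Faces of Iterated Kleetopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Eppstein settled a question of Malkevitch by showing that a bounded number of Kleetope operations turns any triangulated polyhedral graph into one whose convex realizations all have a scalene face. We give a short proof, based on summing dihedral angles, which needs no case analysis and shows that six operations suffice. The same method shows that convex realizations of polyhedral graphs can require arbitrarily many distinct edge lengths, answering a question of Eppstein.
\end{abstract}

\section{Introduction}

A graph is \emph{polyhedral} if it is formed by the vertices and edges of a three-dimensional convex polyhedron, and any such polyhedron is a \emph{convex realization} of the graph. Steinitz characterized these graphs by planarity and 3-connectivity~\cite{Ste}. All convex realizations of a graph have the same cycles as faces, and when these are all triangles the graph is a \emph{triangulation}. The shapes of the triangles vary from one realization to another, and it is natural to ask how far they can be controlled.

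A triangle is \emph{isosceles} if at least two of its sides are equal, and \emph{scalene} otherwise. Malkevitch~\cite{Mal} found a triangulation that no convex polyhedron with congruent isosceles faces realizes, and Gr\"unbaum~\cite{Gru01} found one for which congruent faces of any shape are impossible. Malkevitch later asked whether isosceles faces can always be achieved if they need not be congruent. Eppstein~\cite{Epp} proved that they cannot: there is an integer $j$ such that gluing a pyramid onto every face, $j$ times over, takes every triangulation to one whose convex realizations all have a scalene face.

Eppstein's proof, the only earlier one we know of, uses six lemmas. It locates a face that is nearly coplanar with its neighbors by combining an arrangement of great circles on the Gauss sphere with the shortness of cycles in these graphs, due to Moon and Moser~\cite{MooMos}. It produces an obtuse face from this one by comparing a circle with an ellipse. Finally, it excludes a low pyramid with isosceles sides over the obtuse face by an analysis with five cases, the last of which has three subcases.

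We keep Eppstein's construction, and his plan of forcing a low pyramid onto an obtuse base. Our contributions are these:
\begin{itemize}
\item We observe that a low pyramid has \emph{two} obtuse angles at its apex. This supplies the obtuse bases. It also leaves only one way for the sides of the pyramid to be isosceles, so that the case analysis disappears.
\item We show that almost all of the pyramids are low, by adding up dihedral angles. Together these two facts prove Eppstein's theorem, with the explicit value $j=6$.
\item From the same two facts we deduce that no fixed number of edge lengths suffices for the convex realization of all triangulations, a question left open in~\cite{Epp}.
\end{itemize}

\section{Preliminaries}

\subsection{Kleetopes and pyramids}

The \emph{Kleetope} $KG$ of a polyhedral graph $G$ results from placing a new vertex in each face and joining it to the vertices of that face~\cite{Gru63}; we write $K^jG$ for the $j$th iterate. A triangulation $G$ with $n\ge4$ vertices has $f=2n-4\ge n$ faces, and $K^jG$ then has $3^jf$ faces. By a \emph{pyramid} we mean a tetrahedron $xabc$ with a designated \emph{apex} $x$ and \emph{base} $abc$. The edges and faces through the apex are \emph{lateral}.

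As noted in~\cite{Epp}, a convex realization $Q$ of the Kleetope of a triangulation $G$ can be taken apart into pyramids and a convex realization of $G$. Indeed, if $x$ is a new vertex, with neighbors $a,b,c$, then $Q$ lies in the cone spanned by the three edges at $x$. The plane $abc$ therefore cuts exactly the pyramid $xabc$ from $Q$. This cut replaces the three faces at $x$ by $abc$ and leaves the other faces intact, so we may make it at each new vertex in turn.

Thus a convex realization $P_j$ of $K^jG$ determines convex polyhedra $P_0\subset P_1\subset\dots\subset P_j$, where $P_i$ realizes $K^iG$ and consists of $P_{i-1}$ with a pyramid glued onto each face. We call these the pyramids of \emph{round}~$i$. Their lateral faces are the faces of $P_i$.

\subsection{Bend and tilt}

The \emph{bend} of an edge of a convex polyhedron is $\pi$ minus its dihedral angle, and is always positive. We use the classical fact that \emph{the bends of the edges at any vertex sum to less than $2\pi$}. (These bends are the plane angles of the convex cone spanned by the outer normals of the faces at the vertex, and the plane angles of a convex solid angle sum to less than $2\pi$~\cite{Euc}.)

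In a pyramid $xabc$, let $\theta_{ab},\theta_{bc},\theta_{ca}$ be the dihedral angles at the edges of the base. Applying the fact above at the vertex $a$ of the pyramid gives
\begin{equation}
\label{eq:bend}
\operatorname{bend}(xa)<\theta_{ab}+\theta_{ca},
\end{equation}
and likewise at $b$ and $c$. We call $\theta_{ab}+\theta_{bc}+\theta_{ca}$ the \emph{tilt} of the pyramid. A pyramid is \emph{low} if its tilt is at most $\pi/2$, and \emph{steep} otherwise.

\section{Existence of scalene faces}

We show first that low pyramids create obtuse faces, and that a low pyramid on an obtuse face creates a scalene one. We then show that steep pyramids are too rare to prevent these two things from happening in the last two rounds.

\subsection{Low pyramids have two obtuse faces}

\begin{lemma}
\label{lem:low}
In a low pyramid, at least two lateral faces have an obtuse angle at the apex. If in addition the base is obtuse, then some lateral face is scalene.
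\end{lemma}

\begin{proof}
Let $\alpha\le\beta\le\gamma$ be the face angles at the apex, and let $\delta$ be the dihedral angle at the lateral edge opposite $\alpha$. By~\eqref{eq:bend} this edge has bend less than $\pi/2$, so $\cos\delta<0$. The spherical law of cosines gives
\[
\cos\beta\le\cos\alpha=\cos\beta\cos\gamma+\sin\beta\sin\gamma\cos\delta<\cos\beta\cos\gamma.
\]
Hence $(1-\cos\gamma)\cos\beta<0$, so $\beta$ and $\gamma$ are both obtuse.

If these two obtuse faces are isosceles, their equal sides meet at their obtuse angles, and so all three lateral edges have the same length. The apex then projects perpendicularly to the circumcenter of the base. This projection is interior to the base, because all three dihedral angles at the base are acute. So the base is an acute triangle.
\end{proof}

The closing step with the circumcenter is the first of Eppstein's five cases. For low pyramids, the two obtuse angles make the other four unnecessary.

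\subsection{Kleetopes have few steep pyramids}

\begin{lemma}
\label{lem:steep}
Let $G$ be a triangulation with $n$ vertices, and let $1\le i\le j$. In any convex realization of $K^jG$, fewer than $2^in$ of the pyramids of round $i$ are steep.
\end{lemma}

\begin{proof}
Let $B_i$ be the total bend of the edges of $P_i$, and let $T_i$ be the total tilt of the pyramids of round $i$. Summing the bends at each vertex of $P_0$ counts every edge twice, so $B_0<\pi n$.

Gluing on a pyramid reduces the bend at each edge of its base by the pyramid's dihedral angle there. The edges of $P_{i-1}$ therefore have total bend $B_{i-1}-T_i$ in $P_i$. This is positive by convexity, so $T_i<B_{i-1}$. The other edges of $P_i$ are the lateral edges of round $i$, and by~\eqref{eq:bend} their total bend is less than $2T_i$. Thus
\[
B_i<(B_{i-1}-T_i)+2T_i<2B_{i-1}.
\]
By induction $T_i<B_{i-1}<2^{i-1}\pi n$, and each steep pyramid contributes more than $\pi/2$ to $T_i$.
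\end{proof}

The idea of setting a quantity that at most doubles against a number of faces that triples comes from Moon and Moser~\cite{MooMos}, whose quantity is the length of the longest cycle. Eppstein applies their bound to silhouettes. Since $B_i/\pi$ is the expected number of edges in the silhouette of $P_i$ from a random direction (see, e.g.,~\cite{GliLaz}), Lemma~\ref{lem:steep} may be viewed as an averaged form of his argument.

\subsection{Six rounds force a scalene face}

Eppstein's theorem now follows by counting.

\begin{theorem}
\label{thm:main}
For every triangulation $G$ and every $j\ge6$, each convex realization of $K^jG$ has a scalene face.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices and $f$ faces. Round $j-1$ has $3^{j-2}f$ pyramids. By Lemma~\ref{lem:steep} fewer than $2^{j-1}n$ of them are steep, so by Lemma~\ref{lem:low} the polyhedron $P_{j-1}$ has more than $2\cdot3^{j-2}f-2^jn$ obtuse faces. Fewer than $2^jn$ of these receive a steep pyramid in round $j$. Each of the others receives a low pyramid, which has a scalene lateral face by Lemma~\ref{lem:low}. The number of scalene faces of $P_j$ is therefore greater than
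\begin{equation}
\label{eq:count}
2\,(3^{j-2}f-2^jn).
\end{equation}
This is positive, because $f\ge n$, and $3^{j-2}>2^j$ for $j\ge6$.
\end{proof}

The bound~\eqref{eq:count} holds for all $j\ge2$, and shows that five rounds suffice when $n\ge5$ and four when $n\ge18$. For instance, five rounds applied to the triangular bipyramid give an example with $731$ vertices. It also follows that Theorem~\ref{thm:main} holds for every polyhedral graph $G$, since $KG$ is a triangulation with at least eight vertices.

\section{Distinct edge lengths}

Obtuse angles at the apex also force edges to become shorter from round to round. This gives a second application of the two lemmas.

\begin{theorem}
\label{thm:lengths}
For every triangulation $G$ and every $k\ge1$, each convex realization of $K^{6k+3}G$ has more than $k$ distinct edge lengths.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices and $f$ faces. By Lemma~\ref{lem:steep}, all rounds together have fewer than $2^{6k+4}n=16\cdot64^kn$ steep pyramids, whereas $P_{4k+3}$ has $27\cdot81^kf$ faces. Each pyramid of the last $2k$ rounds belongs to the repeated subdivision of exactly one of these faces. So some face $abc$ of $P_{4k+3}$ is subdivided by low pyramids only.

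By Lemma~\ref{lem:low}, each lateral edge of a low pyramid lies in a face that is obtuse at the apex, and is therefore shorter than some edge of the base. Let $L$ be the longest side length of $abc$, let $x$ be the apex placed over $abc$, and let $y$ be the apex placed over $abx$ in the following round. Then $ax$ and $bx$ are shorter than $L$, and hence so are $ay$ and $xy$. In two rounds we have passed from $abc$ to a face $axy$ whose longest side is strictly shorter. Doing this $k$ times yields $k+1$ edges of different lengths, all of which remain edges of the final polyhedron.
\end{proof}

\section{Conclusions and open problems}

Six Kleetope operations always force a scalene face in a convex realization. One does not, as the triakis tetrahedron shows. What is the least number that works for all triangulations, and how few vertices can a triangulation have if all of its convex realizations have a scalene face?

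Applied to the tetrahedron, Theorem~\ref{thm:lengths} gives triangulations with $N$ vertices whose convex realizations need $\Omega(\log N)$ edge lengths. We do not know whether other triangulations need many more. Lemma~\ref{lem:steep} depends on convexity, so our method does not address Eppstein's corresponding questions about non-convex realizations.

\begin{thebibliography}{9}

\bibitem{Epp}
D.~Eppstein.
On polyhedral realization with isosceles triangles.
\emph{Graphs and Combinatorics} 37(4):1247--1269, 2021.
Our comparisons refer to the version at arXiv:2009.00116.

\bibitem{Euc}
Euclid.
\emph{Elements}, Book XI, Proposition 21.

\bibitem{GliLaz}
M.~Glisse and S.~Lazard.
An upper bound on the average size of silhouettes.
\emph{Discrete \& Computational Geometry} 40(2):241--257, 2008.

\bibitem{Gru63}
B.~Gr\"unbaum.
Unambiguous polyhedral graphs.
\emph{Israel Journal of Mathematics} 1:235--238, 1963.

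\bibitem{Gru01}
B.~Gr\"unbaum.
A convex polyhedron which is not equifacettable.
\emph{Geombinatorics} 10:165--171, 2001.

\bibitem{Mal}
J.~Malkevitch.
Convex isosceles triangle polyhedra.
\emph{Geombinatorics} 10:122--132, 2001.

\bibitem{MooMos}
J.~W. Moon and L.~Moser.
Simple paths on polyhedra.
\emph{Pacific Journal of Mathematics} 13:629--631, 1963.

\bibitem{Ste}
E.~Steinitz.
Polyeder und Raumeinteilungen.
In \emph{Encyklop\"adie der mathematischen Wissenschaften}, volume IIIAB12, pages 1--139, 1922.

\end{thebibliography}
\end{document}
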